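# A short proof of the Koopman eigenfunction criterion for global stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mauroy and Mezić showed that a hyperbolic fixed point or limit cycle is globally stable exactly when the Koopman operator has a suitable family of $C^1$ eigenfunctions. The difficult implication rests on Hartman's $C^1$ linearization theorem. We give a short, self-contained proof of the criterion that uses no linearization or invariant manifold theorem. Each eigenfunction is obtained separately, from the difference between a trajectory and a comparison orbit supplied by a single contraction. The vector field is only $C^2$, and resonances are allowed.

## I. Introduction

A Koopman eigenfunction is an observable that evolves exponentially along every trajectory. If its eigenvalue has negative real part, the trajectories of a compact invariant region are driven to its zero set. Mauroy and Mezić [1] turned this observation into necessary and sufficient conditions for the global stability of hyperbolic fixed points and limit cycles.

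The depth of their result lies in necessity, where the eigenfunctions must be produced. In [1] they are pulled back through the global linearizations of Lan and Mezić [2], which extend the local $C^1$ conjugacy of Hartman [3]. Hartman's argument and its descendants [4]–[6] cut the spectrum into bands and linearize one band after another. Invariant manifolds and changes of coordinates are used along the way, and enough regularity must survive each stage to run the next. Abbaci [7] simplified and generalized Hartman's proof, and Chicone and Swanson [8] gave a proof for vector fields based on the Lie derivative and fiber contraction.

Other constructions are available under additional hypotheses. They cover a narrow spectrum [10], nonresonant systems that are smooth enough relative to their spectral spread [9], planar maps [11], and analytic maps with semisimple linear part [12]. None of these hypotheses is made in [1].

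We remove the induction on the spectrum, together with the invariant manifolds and the changes of coordinates. Let $f$ be a local contraction at $0$, and let $w$ be a left eigenvector of $Df(0)$ with eigenvalue $\mu$. The natural candidate $\lim\mu^{-n}wf^n(x)$ for an eigenfunction may diverge, because slow modes force fast ones. We subtract an orbit $p_n(x)$ that is subject to nearly the same forcing, and show that

$$\psi(x)=\lim_{n\to\infty}\mu^{-n}\,w\big(f^n(x)-p_n(x)\big)\tag{1}$$

is always a $C^1$ eigenfunction. We also shorten the proof of sufficiency, using the fact that the image of a connected set under the flow is connected.

Several ingredients are borrowed. Finding orbits in a weighted sequence space is the method of Perron and Irwin [13]. Comparing a truncated trajectory with an orbit on the whole time axis is a device from the proof of exponential tracking for center and inertial manifolds; see Vanderbauwhede [14] and Zelik [15]. Inequality (5) below is the analogue of the band condition in [5]. Averaging over a unit of time goes back to Sternberg [16], and extension along the flow is used in [2]. What we have not found in the literature is the use of (1) to treat every eigenvalue in one step.

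Section II fixes the setting. Section III constructs the eigenfunctions and then proves the stability results. Section IV concludes.

## II. Preliminaries

Let $\varphi^t$ be the flow of $\dot x=F(x)$, where $F$ is locally Lipschitz near a nonempty, compact, forward invariant set $X\subset\mathbb R^N$. The notation $C^k(X)$ refers, for $k\ge1$, to functions that are $C^k$ near $X$. For $M\subset X$, we write $M_\epsilon$ for the set of points of $X$ at distance less than $\epsilon$ from $M$.

**Definition 1 (Global stability).** A compact set $M\subset X$ is *globally stable* in $X$ if every trajectory in $X$ tends to $M$ and, for each $\epsilon>0$, there is $\delta>0$ such that $\varphi^t(M_\delta)\subset M_\epsilon$ for all $t\ge0$.

**Definition 2 (Eigenfunction).** A nonzero complex function $\phi$ is a *Koopman eigenfunction* with eigenvalue $\lambda$ if

$$\phi(\varphi^t(x))=e^{\lambda t}\phi(x),\qquad x\in X,\ t\ge0.\tag{2}$$

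Propositions 1 and 2 concern gradients at a point $a$ of the attractor. As in the proofs of [1], it is understood there that (2) can be differentiated at $a$ in all directions:

$$D\phi(\varphi^t(a))\,D\varphi^t(a)=e^{\lambda t}D\phi(a).\tag{3}$$

This is automatic if $a$ lies in the closure of the interior of $X$. For thinner sets the convention is needed (Remark 3). The eigenfunctions that we construct satisfy (2) on an open set containing $X$, so they always satisfy (3).

We use the contraction principle and textbook facts about flows: smooth dependence on initial conditions, Poincaré maps, and the local asymptotic stability of hyperbolic attracting fixed points and cycles.

## III. Eigenfunctions and stability criteria

### A. Construction of the eigenfunctions

**Lemma 1.** *Let $f$ be a $C^2$ map near $0\in\mathbb R^d$ with $f(0)=0$, and suppose that the spectrum of $\Lambda=Df(0)$ lies in the open unit disk. Let $w\neq0$ be a complex row vector with $w\Lambda=\mu w$, where $\mu\ne0$. Then there is a $C^1$ function $\psi$ near $0$ such that*

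$$\psi\circ f=\mu\psi,\qquad\psi(0)=0,\qquad D\psi(0)=w.\tag{4}$$

*Proof.* Choose a norm and a number $q$ with $|\Lambda|<q<1$. Choose $b$, not the modulus of an eigenvalue of $\Lambda$, such that

$$qb<|\mu|<b.\tag{5}$$

Let $E$ be the Banach space of sequences $z=(z_n)_{n\in\mathbb Z}$ in $\mathbb R^d$ with $\|z\|=\sup_n b^{-n}|z_n|<\infty$. Set $(Sz)_n=z_{n+1}$ and $L=S-\Lambda$. Since $S/b$ is an invertible isometry, a Neumann series inverts $S-\nu$ on complex sequences whenever $|\nu|\neq b$. Putting $\Lambda$ in triangular form shows that $L$ is invertible.

Write $f(x)=\Lambda x+R(x)$. Multiplying $R$ by $\beta(x/\delta)$, where $\beta$ is a smooth bump function equal to $1$ near $0$, leaves $f$ unchanged near $0$ and makes $\sup|DR|=O(\delta)$. We may therefore assume that $f$ is defined on $\mathbb R^d$, that $DR$ has a Lipschitz constant $K$, and that

$$|Df|\le q,\qquad\|L^{-1}\|\sup|DR|\le\tfrac12.\tag{6}$$

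*Comparison orbit.* Put $u_n(x)=f^n(x)$ for $n\ge0$ and $u_n(x)=0$ for $n<0$. Then $u_{n+1}=f(u_n)+\delta_{n,-1}x$, where $\delta_{n,-1}$ is the Kronecker symbol. Hence $p=u(x)-z$ is an orbit, meaning that $p_{n+1}=f(p_n)$ for all $n\in\mathbb Z$, exactly when

$$(Lz)_n=G_n(x,z_n),\qquad G_n(x,y)=\delta_{n,-1}x+R(u_n(x))-R(u_n(x)-y).\tag{7}$$

Since $|Du_n|\le1$, the $C^1$ maps $G_n$ satisfy

$$G_n(x,0)=\delta_{n,-1}x,\qquad|\partial_yG_n|\le\sup|DR|,\qquad|\partial_xG_n|\le\delta_{n,-1}+K|y|.$$

By (6), the map $z\mapsto L^{-1}(G_n(x,z_n))_n$ is a contraction of $E$ with constant $1/2$. Thus (7) has a unique solution $z(x)\in E$, with $z(0)=0$ and

$$\|z(x')-z(x)\|\le2\|L^{-1}\|\,\big(b+K\|z(x)\|\big)\,|x'-x|.$$

Taking $x=0$ shows that $z$ is bounded on bounded sets. The same inequality then shows that it is Lipschitz on them.

Set $p(x)=u(x)-z(x)$. This is the only orbit that differs from $u(x)$ by an element of $E$. The sequences $u(f(x))$ and $Su(x)$ agree except at $n=-1$, so uniqueness gives $p(f(x))=Sp(x)$. Therefore

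$$z_n(f(x))=z_{n+1}(x),\qquad n\ge0.\tag{8}$$

*Differentiability.* Fix $x,v\in\mathbb R^d$, and let $x_k\to x$ and $0\ne t_k\to0$. The quotients

$$\zeta^k=\big(z(x_k+t_kv)-z(x_k)\big)/t_k$$

are bounded in $E$. By a diagonal argument, every subsequence has a further subsequence that converges term by term to some $\zeta\in E$. Since $G_n$ is $C^1$, (7) gives

$$(L\zeta)_n=\partial_xG_n(x,z_n(x))\,v+\partial_yG_n(x,z_n(x))\,\zeta_n.$$

By (6), this linear equation has at most one solution in $E$. So $\zeta_n^k$ converges, and its limit does not depend on the choice of $x_k$ and $t_k$.

Taking $x_k=x$ shows that $\partial_vz_n$ exists everywhere. Taking any $x_k\to x$, with $t_k$ so small that $|\zeta_n^k-\partial_vz_n(x_k)|<1/k$, shows that it is continuous. Hence each $z_n$ is $C^1$. The Lipschitz bound gives $|z_n|+|Dz_n|\le Cb^n$ on the unit ball, where $C$ denotes a constant independent of $n$.

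*Convergence.* Put $h_n=R(u_n)-R(p_n)$. Then

$$Dh_n=\big[DR(u_n)-DR(p_n)\big]Du_n+DR(p_n)\,Dz_n,$$

and both $h_n$ and $Dh_n$ vanish at $0$. For $n<0$ we have $Du_n=0$. For $n\ge0$ we have

$$|Du_n|\le q^n,\qquad|DR(u_n)-DR(p_n)|\le K|z_n|,\qquad|DR(p_n)|\le K|p_n|\le Kq^n|p_0|.$$

On the unit ball it follows that $|Dh_n|\le Cb^n$ for $n<0$, and that $|Dh_n|\le C(qb)^n$ for $n\ge0$. By the two inequalities in (5), the series

$$\psi(x)=wx+\sum_{n\in\mathbb Z}\mu^{-n-1}wh_n(x)$$

converges there in $C^1$. Its sum satisfies $\psi(0)=0$ and $D\psi(0)=w$.

Finally, multiplying (7) by $\mu^{-n-1}w$ gives

$$\mu^{-n-1}wz_{n+1}-\mu^{-n}wz_n=\delta_{n,-1}wx+\mu^{-n-1}wh_n.$$

Since $|\mu|<b$, we have $\mu^{-n}wz_n\to0$ as $n\to-\infty$. Summing over $n$ yields $\psi=\lim_{n\to+\infty}\mu^{-n}wz_n$, which is (1). Now (8) gives $\psi\circ f=\mu\psi$. ∎

**Example 1 (Resonance).** Take the classical resonant map $f(x)=(\nu x_1,\ \nu^2x_2+x_1^2)$ with $0<\nu<1$, and let $w=(0,1)$ and $\mu=\nu^2$. Then

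$$\mu^{-n}wf^n(x)=x_2+n\,x_1^2/\nu^2,$$

which diverges for $x_1\neq0$. The comparison orbit has the same first coordinate as the trajectory for $n\ge0$, so the divergent term cancels in (1).

**Remark 1 (Hartman's theorem).** The same proof gives the $C^1$ linearization theorem for contractions, Jordan blocks included. Suppose that $\Lambda$ is invertible. Replace $w$ by the spectral projection onto the generalized eigenspace of $\mu$, and multiplication by $\mu$ by the restriction $B$ of $\Lambda$ to that space. Since $|B^{-n}|\le C(1+|n|)^d|\mu|^{-n}$ for all $n\in\mathbb Z$, the series still converges. Adding the resulting maps over all $\mu$ and taking the real part gives a $C^1$ map $\Psi$ with $\Psi\circ f=\Lambda\Psi$ and $D\Psi(0)=I$. Only the Lipschitz continuity of $Df$ is used.

### B. Main results

We begin with the statement for general zero sets, which is Theorem 1 and Corollary 1 of [1]. Its proof is the usual Lyapunov argument.

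**Theorem 1.** *Let $\phi_1,\dots,\phi_m\in C^0(X)$ be eigenfunctions whose eigenvalues $\lambda_i$ have negative real parts. Their common zero set $M\subset X$ is nonempty, forward invariant and globally stable. Moreover, for each $\epsilon>0$, we have $\varphi^t(X)\subset M_\epsilon$ for all large $t$.*

*Proof.* The function $V=\max_i|\phi_i|$ satisfies $V\circ\varphi^t\le e^{-\alpha t}V$ for some $\alpha>0$. Thus $M$ is forward invariant and $\min_XV=0$. On the compact set $X\setminus M_\epsilon$, we have $V\ge c$ for some $c>0$. The set $\{V<c\}\subset M_\epsilon$ is a forward invariant neighborhood of $M$ in $X$, and it contains $\varphi^t(X)$ for all large $t$. ∎

The next statement combines Corollaries 2 and 3 of [1]. It does not assume hyperbolicity.

**Corollary 1.** *Let $X$ be connected, and let $A\subset X$ be a fixed point ($m=N$) or a periodic orbit ($m=N-1$). Let $\phi_1,\dots,\phi_m\in C^1(X)$ be eigenfunctions with $\Re\lambda_i<0$ whose gradients at some $a\in A$ are linearly independent over $\mathbb C$. Then $A$ is globally stable in $X$.*

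*Proof.* For some $T>0$, the map $\varphi^T$ fixes every point of $A$. So (2) shows that $A$ lies in the common zero set $M$.

Let $\Sigma$ be a small ball about $a$. It is taken in $\mathbb R^N$ for a fixed point, and in a hyperplane transverse to $F(a)$ for a periodic orbit. The common kernel of the $D\phi_i(a)$ is $\{0\}$ in the first case and the line spanned by $F(a)$ in the second. Hence $M\cap\Sigma=\{a\}$ if $\Sigma$ is small enough. The forward trajectory of every point near $A$ meets $\Sigma$, so the points of $M$ near $A$ belong to $A$.

For small $\epsilon$, the set $M_\epsilon$ is therefore the disjoint union of the relatively open sets $A_\epsilon$ and $(M\setminus A)_\epsilon$. For large $t$, the connected set $\varphi^t(X)$ contains $A$ and lies in $M_\epsilon$, so it lies in $A_\epsilon$. Thus $\varphi^t(M)\subset M\cap A_\epsilon=A$. By uniqueness of solutions, $M=A$, and Theorem 1 applies. ∎

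#### 1) Hyperbolic fixed points

**Proposition 1** ([1, Proposition 2])**.** *Let $X$ be connected, let $F\in C^2(X)$, and let $x^*\in X$ be a fixed point. Suppose that $J=DF(x^*)$ has $N$ distinct eigenvalues, all with negative real part. Then $x^*$ is globally stable in $X$ if and only if there are $N$ eigenfunctions $\phi_i\in C^1(X)$ with distinct eigenvalues $\lambda_i$ such that $\Re\lambda_i<0$ and $\nabla\phi_i(x^*)\ne0$. The $\lambda_i$ are then the eigenvalues of $J$.*

*Proof.* *Sufficiency.* By (3), we have $D\phi_i(x^*)e^{tJ}=e^{\lambda_it}D\phi_i(x^*)$ for $t\ge0$. Differentiating at $t=0$ shows that $D\phi_i(x^*)$ is a left eigenvector of $J$ for $\lambda_i$. The eigenvalues are distinct, so the gradients are independent, and Corollary 1 applies.

*Necessity.* The basin of attraction $\Omega$ of $x^*$ is open and contains $X$. Let $wJ=\lambda w$ with $w\ne0$. Lemma 1, applied to $f=\varphi^1$ with the origin at $x^*$, gives a $C^1$ function $\psi$ near $x^*$ with $\psi\circ\varphi^1=e^\lambda\psi$ and $D\psi(x^*)=w$. For $x\in\Omega$ and large $t$, put

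$$\phi(x)=\int_t^{t+1}e^{-\lambda s}\,\psi(\varphi^s(x))\,ds.$$

The integrand is $1$-periodic for large $s$, so the value does not depend on $t$. The same $t$ works for all nearby points, so $\phi\in C^1(\Omega)$. A shift of the integration variable gives (2) on $\Omega$, and

$$D\phi(x^*)=\int_t^{t+1}e^{-\lambda s}we^{sJ}\,ds=w\ne0.$$

Doing this for each eigenvalue of $J$ gives the $N$ eigenfunctions. ∎

#### 2) Hyperbolic limit cycles

Let $\Gamma$ be a limit cycle of minimal period $T$. Fix $x^\gamma\in\Gamma$, and let $Q=D\varphi^T(x^\gamma)$ be the monodromy matrix. A Floquet exponent for a multiplier $\mu$ is any $\lambda$ with $e^{\lambda T}=\mu$, so it has negative real part exactly when $|\mu|<1$.

**Proposition 2** ([1, Proposition 3])**.** *Let $X$ be connected, let $F\in C^2(X)$, and let $\Gamma\subset X$. Suppose that $Q$ has $N-1$ distinct eigenvalues $\mu_i$ with $|\mu_i|<1$, with eigenvectors $v_i$. Then $\Gamma$ is globally stable in $X$ if and only if there are $N-1$ eigenfunctions $\phi_i\in C^1(X)$ with distinct eigenvalues $\lambda_i$ such that $\Re\lambda_i<0$, $\nabla\phi_i$ is differentiable along $\Gamma$, and $D\phi_i(x^\gamma)v_i\ne0$. Each $\lambda_i$ is then a Floquet exponent for $\mu_i$.*

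*Proof.* *Sufficiency.* By (3), we have $D\phi_i(x^\gamma)Q=e^{\lambda_iT}D\phi_i(x^\gamma)$. Applying both sides to $v_i$ gives $e^{\lambda_iT}=\mu_i$. The gradients are thus left eigenvectors for distinct eigenvalues, and Corollary 1 applies.

*Necessity.* The basin of attraction $\Omega$ of $\Gamma$ is open and contains $X$. Let $H$ be the real hyperplane whose complexification is spanned by the $v_i$. It is invariant under $Q$ and transverse to $F(x^\gamma)$. On a small open ball $\Sigma$ about $x^\gamma$ in $x^\gamma+H$, the first return time $\tau$ and the Poincaré map $P$ are $C^2$, and $DP(x^\gamma)=Q|_H$. With a suitable norm, we may assume that $|DP|\le q<1$, that $P(\Sigma)\subset\Sigma$, and that $D\tau$ is bounded.

Fix $i$ and a Floquet exponent $\lambda_i$ for $\mu_i$; note that $\mu_i\ne0$ because $Q$ is invertible. Let $w$ be the left eigenvector of $Q|_H$ for $\mu_i$ with $wv_i=1$. After shrinking $\Sigma$, Lemma 1 gives $\psi\in C^1(\Sigma)$ with $\psi\circ P=\mu_i\psi$, $\psi(x^\gamma)=0$ and $D\psi(x^\gamma)=w$.

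To compensate for the varying return time, we use the asymptotic phase

$$\theta=\sum_{n\ge0}(\tau\circ P^n-T).$$

The terms and their derivatives are $O(q^n)$, so $\theta\in C^1(\Sigma)$. Moreover, $\theta(x^\gamma)=0$ and $\theta\circ P=\theta-\tau+T$. Therefore $\chi=e^{-\lambda_i\theta}\psi$ satisfies

$$\chi\circ P=e^{\lambda_i\tau}\chi,\qquad D\chi(x^\gamma)=w.\tag{9}$$

Every trajectory in $\Omega$ meets $\Sigma$. For $x\in\Omega$, put

$$\phi_i(x)=e^{-\lambda_it}\chi(\varphi^t(x)),\qquad\text{where }t\ge0\text{ and }\varphi^t(x)\in\Sigma.$$

By (9), consecutive hitting times give the same value. So $\phi_i$ is well defined and satisfies (2) on $\Omega$. By transversality, a hitting time can be chosen locally as a $C^1$ function of $x$, so $\phi_i\in C^1(\Omega)$.

Since $\phi_i=\chi$ on $\Sigma$, we have $D\phi_i(x^\gamma)v_i=1$. The $\lambda_i$ are distinct because the $\mu_i$ are. Finally, (3) gives

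$$D\phi_i(\varphi^t(x^\gamma))=e^{\lambda_it}D\phi_i(x^\gamma)\,[D\varphi^t(x^\gamma)]^{-1},$$

which is differentiable in $t$. ∎

**Remark 2 (Negative multipliers).** No real logarithm of $Q$ and no Floquet normal form is needed. Negative multipliers, for which such a logarithm may not exist, are covered without change.

**Remark 3 (Thin sets).** Without the convention (3), sufficiency can fail. Consider $\dot x_1=-x_1(1-x_1)$, $\dot x_2=-2x_2$ on $X=[-1,1]\times\{0\}$. Let $g=x_1/(1-x_1)$ for $x_1\le0$ and $g=0$ otherwise. For $k=2,3$, the $C^1$ function $g^k+x_2$ satisfies (2) on $X$ with $\lambda=-k$, and its gradient at the origin is $(0,1)$. Yet $X$ contains the second fixed point $(1,0)$.

## IV. Conclusion

Both criteria of [1] have been proved under their original hypotheses. The only substantial step is Lemma 1, which consists of one contraction, one passage to the limit in difference quotients, and one geometric series.

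This lemma replaces the linearization theory behind [1]. In contrast with the scheme of [3]–[6], which is our main point of comparison, it never transforms the system and never uses one eigenfunction to build another. Every estimate therefore concerns the original nonlinearity, whose derivative is Lipschitz, and there is no loss of regularity to track. By Remark 1, the same argument is also a short proof of Hartman's $C^1$ linearization theorem for contractions.
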